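\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\SF}{S_F^{(k)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[A random walk proof for flag square functions]
{A random walk proof of the Chang--Wilson--Wolff inequality for flag square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Han, Li, Wick and Wu on the Poisson area function $\SF$ of a $k$-step flag. On any product $R$ of cubes, the part $Q_Rf$ of $f$ that is centred in every coordinate block satisfies
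$$
\|Q_Rf\|_{L^p(R)}\le Cp^{k/2}\|\SF(f)\|_{L^p(R)},\qquad 2\le p<\infty.
$$
We also recover the exponential estimate with power $2/k$, both global inequalities, and all the sharpness assertions.

We choose a one-parameter Calder\'on formula whose truncations are averages of martingales along a random walk. This gives a local estimate for a convolution operator, which can be iterated along the flag. The Poincar\'e inequality controls the remaining scales. The argument needs no dyadic systems, no atoms and no estimates for flag kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $U_g(y,t)=e^{-t\sqrt{-\Delta}}g(y)$ be the harmonic extension of a function $g$ on $\R^d$, and let
\begin{equation}\label{e:one-area}
S(g)(x)^2=\int_0^\infty\int_{|y-x|<t}|t\nabla_{y,t}U_g(y,t)|^2\,\frac{dy\,dt}{t^{d+1}}
\end{equation}
define its Lusin area integral. By a theorem of Chang, Wilson and Wolff~\cite{CWW}, a function with bounded area integral has Gaussian tails about its mean on each cube. In terms of moments, one parameter costs a factor $\sqrt p$. Versions for product spaces are due to Pipher~\cite{Pipher}, Fefferman and Pipher~\cite{FP}, and Li, Pipher and Wu~\cite{LPW}. Recently Han, Li, Wick and Wu~\cite{HLWW} obtained the sharp local and global estimates for flags, where the semigroups act on nested subspaces. The purpose of this paper is to give a simpler proof of their theorem.

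\subsection{The flag area function and the sharp estimates}\label{s:intro-theorem}

Fix $k\ge1$ and write $\R^N=X_1\oplus\cdots\oplus X_k$ with $X_j=\R^{d_j}$, $d_j\ge1$. The flag consists of the subspaces $V_j=X_j\oplus\cdots\oplus X_k$. We denote the dimension of $V_j$ by $D_j$ and its unit ball by $B_j$. For $\mathbf t\in(0,\infty)^k$, put
$$
U_f(\cdot,\mathbf t)=\prod_{j=1}^ke^{-t_j\sqrt{-\Delta_{V_j}}}f,\qquad
\nabla_j=(\partial_{t_j},\nabla_{V_j}).
$$
The flag area function (see \cite{HLLW} for $k=2$) is given by
\begin{equation}\label{e:flag-area}
\SF(f)(x)^2=\int_{(0,\infty)^k}\int_{B_1\times\cdots\times B_k}
\bigg|\Big(\prod_{j=1}^kt_j\nabla_j\Big)U_f\Big(x-\sum_{j=1}^kt_ja_j,\mathbf t\Big)\bigg|^2
\prod_{j=1}^kda_j\frac{dt_j}{t_j}.
\end{equation}
By a \emph{rectangle} we mean a set $R=E_1\times\cdots\times E_k$, where the $E_j\subset X_j$ are axis-parallel cubes with arbitrary side lengths $\ell(E_j)$. For functions on $R$, let $P_j$ be the average over $E_j$ in the variable $x_j$, and let $Q_R=\prod_{j=1}^k(I-P_j)$.

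\begin{mainthm}[Han, Li, Wick and Wu~\cite{HLWW}]\label{t:main}
There are $c,C>0$, depending only on $k,d_1,\ldots,d_k$, for which the following holds whenever $1\le u<\infty$, $f\in L^u(\R^N)$ and $2\le p<\infty$.
\begin{itemize}
\item[(i)] \textbf{Local estimates.} Every rectangle $R$ satisfies
\begin{equation}\label{e:local}
\|Q_Rf\|_{L^p(R)}\le Cp^{k/2}\|\SF(f)\|_{L^p(R)}
\end{equation}
and, provided that $0<\|\SF(f)\|_{L^\infty(R)}<\infty$,
\begin{equation}\label{e:exp}
\frac1{|R|}\int_R\exp\bigg[c\bigg(\frac{|Q_Rf|}{\|\SF(f)\|_{L^\infty(R)}}\bigg)^{2/k}\bigg]\,dx\le2.
\end{equation}
Neither the order $p^{k/2}$ nor the power $2/k$ can be improved, even on $R_*=[-1/2,1/2]^N$.

\smallskip
\item[(ii)] \textbf{Global estimates.} If one of $f$ and $\SF(f)$ lies in $L^p(\R^N)$, then so does the other, and
\begin{equation}\label{e:global}
\|f\|_p\le Cp^{k/2}\|\SF(f)\|_p,\qquad \|\SF(f)\|_p\le Cp^{k/2}\|f\|_p.
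\end{equation}
In both inequalities the order $p^{k/2}$ is optimal.
\end{itemize}
\end{mainthm}

The main assertion is \eqref{e:local}, in which both norms are taken on the same rectangle. Its proof in \cite[Subsection~4.2]{HLWW} starts from a $k$-parameter reconstruction kernel. This kernel is split into $2^{k-1}$ pieces with different cancellations, and the derivatives of each piece are estimated in terms of ratios of scales. The pieces are then cut into atoms on $3^N$ adjacent dyadic systems, and the atoms are expanded in product martingale differences. The proof below avoids all of these steps. We treat only Theorem~\ref{t:main}, and not the further results of \cite{HLWW} on coordinate averages and flag $\mathrm{BMO}$.

\subsection{Iteration on a rectangle and reconstruction by a random walk}\label{s:intro-method}

On the whole space, one can apply a Hilbert-valued one-parameter estimate $k$ times. This is the method of \cite{Pipher} and \cite[Section~5]{FP}, and it is carried out for flags in \cite[Remark~4.8]{HLWW}. For other recent uses on product spaces see \cite{LW,Chen}. On a rectangle there is an obstacle: the average $P_i$ does not commute with convolution along $V_j$ when $j\le i$. We therefore iterate a local estimate that contains no average.

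We construct convolution operators $K_t$ on $\R^d$ with $\int_0^\infty K_t\,dt/t=I$ such that
\begin{equation}\label{e:intro-two}
\bigg\|\int_\delta^\tau K_tg\,\frac{dt}t\bigg\|_{L^p(\Omega)}\le C\sqrt p\,\|S(g)\|_{L^p(\Omega)},
\qquad |K_tg|+t|\nabla K_tg|\le CS(g),
\end{equation}
for $0<\delta<\tau$ and every box $\Omega$ whose sides have length at least $\tau$. On $V_j$ we cut the reproducing formula at $\tau_j=\min_{i\ge j}\ell(E_i)$. All sides of $R$ in $V_j$ have length at least $\tau_j$, so the first estimate handles the scales $t<\tau_j$. One block in $V_j$ has side exactly $\tau_j$, so the Poincar\'e inequality in that block and the second estimate gain $\tau_j/t$ for $t>\tau_j$. When several parameters are large, the best one of these gains is already integrable in all of them.

To obtain the first estimate in \eqref{e:intro-two}, we build $K_t$ from a random walk whose steps halve in length. Each sum $\sum_nK_{2^{-n}t}g$ is then the expectation of a randomly translated martingale, and the random translation disappears on integration in $x$. Representations of this kind go back to Gundy and Varopoulos~\cite{GV} for Brownian motion and to Petermichl~\cite{Petermichl} for dyadic shifts. Our translation is a rotation-invariant analogue of the one that defines the random dyadic grids of Nazarov, Treil and Volberg~\cite{NTV}. Reconstruction from the Poisson gradient with a dual kernel of small support already occurs in \cite[Lemma~3.1]{CWW}, and Li and Wu~\cite{LW} explain why the size of the support matters.

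Three devices are adapted from \cite{HLWW}: folding a neighbourhood of a box into the box (Lemma~3.3 there), gaining a ratio of scales from centring (Proposition~4.5 there, for individual atoms), and separating the frequencies of the blocks in the examples (Proposition~4.12 there). As in that paper, the second inequality in \eqref{e:global} is deduced from a one-parameter weighted estimate of Chanillo and Wheeden~\cite{CW}. Apart from textbook facts, this is the only result that we quote without proof, and \eqref{e:local} does not depend on it.

Section~\ref{s:one} proves \eqref{e:intro-two}. Section~\ref{s:flags} deduces the inequalities in Theorem~\ref{t:main}, and Section~\ref{s:sharp} obtains all the sharpness assertions from one pair of explicit functions. Hilbert spaces are separable, and $|\cdot|$ denotes their norms. Unless a subscript indicates otherwise, constants depend only on the dimensions and on $k$.

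\section{A local estimate for the one-parameter area function}\label{s:one}

In this section $\cH$ is a Hilbert space, $2\le p<\infty$, and $g\in L^u(\R^d;\cH)$ with $1\le u<\infty$. We define $S(g)$ by \eqref{e:one-area}, allowing the value $+\infty$.

\subsection{Conditionally symmetric sums}

The following inequality is known. See Wang~\cite{Wang} for the best constant when $p\ge3$. We include a short proof, which uses the classical device of dividing by a power of the square function (compare \cite{Garsia}).

\begin{lemma}\label{l:martingale}
Let $v_0,\ldots,v_m$ be bounded $\cH$-valued random variables. Suppose that for each $n$ the law of $(v_0,\ldots,v_n)$ is unchanged when $v_n$ is replaced by $-v_n$. Then
$$
\E\bigg|\sum_{n=0}^mv_n\bigg|^p\le(10p)^{p/2}\,\E\bigg(\sum_{n=0}^m|v_n|^2\bigg)^{p/2}.
$$
\end{lemma}

\begin{proof}
For $0\le\rho\le1$ we have $\frac12[(1+\rho)^p+(1-\rho)^p]\le(1+p\rho^2)^p$. This is clear if $p\rho\ge1$. If $p\rho<1$, the left-hand side is at most $\cosh(p\rho)\le1+p^2\rho^2$, and Bernoulli's inequality applies. Taking $\rho=2|\operatorname{Re}\langle x,v\rangle|/(|x|^2+|v|^2)$, we obtain
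\begin{equation}\label{e:two-point}
\tfrac12\big(|x+v|^{2p}+|x-v|^{2p}\big)\le\big(|x|^2+5p|v|^2\big)^p,\qquad x,v\in\cH.
\end{equation}

Fix $\eta>0$. For $n\ge-1$, put $G_n=\sum_{0\le i\le n}v_i$ and $\sigma_n^2=\eta+\sum_{0\le i\le n}|v_i|^2$. Since $\sigma_n$ does not depend on the sign of $v_n$, symmetry and \eqref{e:two-point} give the first inequality in
$$
\E\frac{|G_n|^{2p}}{\sigma_n^p}
\le\E\frac{(|G_{n-1}|^2+5p|v_n|^2)^p}{\sigma_n^p}
\le\E\frac{|G_{n-1}|^{2p}}{\sigma_{n-1}^p}+(10p)^p\,\E\big[|v_n|^2\sigma_n^{p-2}\big].
$$
The second holds pointwise. Indeed, where $v_n\ne0$, use the convexity inequality $(a+b)^p\le\theta^{1-p}a^p+(1-\theta)^{1-p}b^p$ with $\theta=\sigma_{n-1}/\sigma_n$, and note that $\theta^{1-p}\le\theta^{-p}$ and $1-\theta\ge|v_n|^2/(2\sigma_n^2)$.

Summing in $n$ yields $\E[|G_m|^{2p}\sigma_m^{-p}]\le(10p)^p\,\E\sigma_m^p$. By Cauchy--Schwarz, $\E|G_m|^p\le(10p)^{p/2}\,\E\sigma_m^p$. Now let $\eta\to0$.
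\end{proof}

\subsection{Poisson derivatives inside a cone}

For $t>0$, let
$$
\mathcal N_tg(x)=\sup_{|y-x|\le t/2}\big(t|\nabla_yU_g(y,t)|+t^2|\nabla_y^2U_g(y,t)|\big).
$$
If $|y-x|\le t/2$, the open ball of radius $t/4$ about $(y,t)$ is contained in $\{(z,s):|z-x|<s,\ 3t/4<s<5t/4\}$. Apply the interior $L^2$ estimates for a harmonic function and its gradient on this ball to each coordinate of $\nabla_yU_g$, and sum the squares. We obtain
$$
\mathcal N_tg(x)^2\le C\int_{3t/4}^{5t/4}\int_{|z-x|<s}|s\nabla_zU_g(z,s)|^2\,\frac{dz\,ds}{s^{d+1}}.
$$
The dyadic dilates of $(3t/4,5t/4)$ are disjoint. Hence
\begin{equation}\label{e:cone}
\sum_{n\in\mathbb Z}\mathcal N_{2^nt}g(x)^2\le CS(g)(x)^2,\qquad x\in\R^d,\ t>0.
\end{equation}

\subsection{The reconstruction kernel of a random walk}

Let $\omega_0,\omega_1,\ldots$ be independent and uniformly distributed on the sphere $\{|\omega|=1/20\}$ in $\R^d$, which consists of two points if $d=1$. Put
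$$
Z=\sum_{n\ge0}2^{-n}\omega_n,\qquad\text{so that }|Z|\le1/10.
$$
Fix a unit vector $e$, and let $\kappa=\E[(\omega_0\cdot e)\,\phi(Z\cdot e)]$, where $\phi(z)=z/(1+z^2)$. With $a=\omega_0\cdot e$ and $b=(Z-\omega_0)\cdot e$, the symmetry of $\omega_0$ gives $2\kappa=\E[a(\phi(b+a)-\phi(b-a))]$. Since $\phi$ is strictly increasing on $[-1,1]$, we have $\kappa>0$. Define
\begin{equation}\label{e:K}
K_tg(x)=\kappa^{-1}\,\E\big[t\,\omega_0\cdot\nabla_yU_g(x-tZ,t)\big].
\end{equation}
By \eqref{e:cone},
\begin{equation}\label{e:single}
|K_tg|+t|\nabla K_tg|\le C\mathcal N_tg\le CS(g).
\end{equation}

\begin{lemma}\label{l:reproduce}
There is $\Theta\in L^1(\R^d)\cap L^\infty(\R^d)$ with $\int\Theta=1$ such that, with $\Theta_t=t^{-d}\Theta(\cdot/t)$,
$$
\int_a^bK_tg\,\frac{dt}t=\Theta_a*g-\Theta_b*g,\qquad 0<a<b<\infty.
$$
\end{lemma}

\begin{proof}
Let $\mathsf P$ be the Poisson kernel at height one. Then $K_tg=\psi_t*g$, where
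$$
\psi(x)=\kappa^{-1}\E[\omega_0\cdot\nabla\mathsf P(x-Z)],\qquad\psi_t=t^{-d}\psi(\cdot/t).
$$
The function $\psi$ is real and smooth, has integral zero, and satisfies $|\psi|+|\nabla\psi|\le C(1+|x|)^{-d-2}$. It is radial because the law of the walk is invariant under orthogonal maps. Let $\Theta=\int_1^\infty\psi_t\,dt/t$. This function is bounded, and for $x\ne0$,
$$
\Theta(x)=|x|^{-d}\int_0^{|x|}\psi(re)r^{d-1}\,dr
=-|x|^{-d}\int_{|x|}^\infty\psi(re)r^{d-1}\,dr=O(|x|^{-d-2}).
$$
Thus $\Theta\in L^1$, and $\Theta_a-\Theta_b=\int_a^b\psi_t\,dt/t$ by definition. Take the Fourier transform of this identity at $e$, and let $a\to0$ and $b\to\infty$. Since $\widehat{\mathsf P}(\xi)=\exp(-|\xi|)$, we obtain
$$
\int\Theta=\int_0^\infty\widehat\psi(te)\,\frac{dt}t
=\frac1\kappa\,\E\int_0^\infty i(\omega_0\cdot e)\exp\big(-t(1+iZ\cdot e)\big)\,dt
=\frac1\kappa\,\E\,\frac{i\,\omega_0\cdot e}{1+iZ\cdot e}.
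$$
The left-hand side is real, and the real part of the right-hand side is one by the choice of $\kappa$.
\end{proof}

\subsection{The small scales on a box}

\begin{proposition}\label{p:small}
Let $\Omega\subset\R^d$ be a product of compact intervals, each of length at least $\tau$. For $0<\delta<\tau$,
$$
\bigg\|\int_\delta^\tau K_tg\,\frac{dt}t\bigg\|_{L^p(\Omega)}\le C\sqrt p\,\|S(g)\|_{L^p(\Omega)},
$$
where $C$ depends only on $d$.
\end{proposition}

\begin{proof}
We have
$$
\int_\delta^\tau K_tg\,\frac{dt}t=\int_{\tau/2}^\tau\ \sum_{n\ge0:\,2^{-n}t>\delta}K_{2^{-n}t}g\,\frac{dt}t.
$$
By Minkowski's inequality, it suffices to estimate $F=\sum_{n=0}^mK_{t_n}g$, where $t_n=2^{-n}t_0$ and $t_0\le\tau$.

\smallskip
\noindent{\it Step 1.}
Split the walk at time $n$ into its past and its future,
$$
Y_n=\sum_{i<n}t_i\omega_i,\qquad Z_n=\sum_{i\ge n}t_i\omega_i.
$$
Then $Y_n+Z_n=Z_0$ and $|Z_n|\le t_n/10$, and $(\omega_n,Z_n)$ has the same law as $(\omega_0,t_nZ)$. Consider the bounded functions
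$$
H_n(y)=t_n\nabla_yU_g(y,t_n)\,\mathbf1_{\{\dist(y,\Omega)\le t_n/10\}}.
$$
For $x\in\Omega$ the indicator equals one at $y=x-Z_n$. Hence, by \eqref{e:K},
$$
\kappa F(x)=\E\sum_{n=0}^m\omega_n\cdot H_n(x-Z_n),\qquad x\in\Omega.
$$
The substitution $x=y+Z_0$ turns $x-Z_n$ into $y+Y_n$, which depends only on $y$ and $\omega_0,\ldots,\omega_{n-1}$. For each fixed $y$, the variables $v_n=\omega_n\cdot H_n(y+Y_n)$ therefore satisfy the hypothesis of Lemma~\ref{l:martingale}. By Jensen's inequality, Tonelli's theorem and that lemma,
\begin{align}
\kappa^p\int_\Omega|F|^p\,dx
&\le\E\int_{\R^d}\bigg|\sum_{n=0}^m\omega_n\cdot H_n(x-Z_n)\bigg|^pdx
=\int_{\R^d}\E\bigg|\sum_{n=0}^m\omega_n\cdot H_n(y+Y_n)\bigg|^pdy\notag\\
&\le(10p)^{p/2}\,\E\int_{\R^d}\bigg(\sum_{n=0}^m|H_n(x-Z_n)|^2\bigg)^{p/2}dx,\label{e:walk}
\end{align}
where we have undone the substitution in the last line.

\smallskip
\noindent{\it Step 2.}
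Fix a path of the walk. If $H_n(x-Z_n)\ne0$, then $\dist(x,\Omega)\le t_n/5$. In particular, the last integrand vanishes outside $\Omega'=\{x:\dist(x,\Omega)\le\tau\}$.

For $x\in\Omega'$, let $x^*$ be the reflection of $x$ in the nearest point of $\Omega$. Thus each coordinate of $x$ outside its interval is reflected in the nearer endpoint, and the other coordinates are unchanged. Since the intervals have length at least $\tau$, the set $\Omega'$ splits into $3^d$ pieces, each of which is mapped isometrically into $\Omega$. Moreover, $|x-x^*|=2\dist(x,\Omega)$. So whenever $H_n(x-Z_n)\ne0$,
$$
|(x-Z_n)-x^*|\le t_n/10+2t_n/5=t_n/2.
$$
It follows that $|H_n(x-Z_n)|\le\mathcal N_{t_n}g(x^*)$ for all $n$ and all $x\in\Omega'$. By \eqref{e:cone}, the last integral in \eqref{e:walk} is at most
$$
C^p\int_{\Omega'}S(g)(x^*)^p\,dx\le3^dC^p\int_\Omega S(g)^p\,dx.
$$
This bound is independent of the path, and the proposition follows.
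\end{proof}

\section{Local and global estimates for finite flags}\label{s:flags}

Fix $1\le u<\infty$, $f\in L^u(\R^N)$ and $2\le p<\infty$.

\subsection{Iteration along the flag}

By a \emph{convolution along $V_j$} we mean an operator
$$
Ag(x)=\int_{V_j}\alpha(v)\otimes g(x-v)\,dv,\qquad\alpha\in L^1(V_j;\cH'),
$$
where $\cH'$ is a Hilbert space. It maps $L^u(\R^N;\cH)$ into $L^u(\R^N;\cH'\otimes\cH)$. By Fubini's theorem, convolutions along any of the subspaces commute, up to an isometric reordering of the tensor factors.

For $g\in L^u(\R^N;\cH)$, almost every slice of $g$ parallel to $V_j$ belongs to $L^u(V_j;\cH)$. Let $S_j(g)$ be the area function \eqref{e:one-area} taken on these slices. For $L>1$, let $T_j^Lg(x)$ be the function
$$
(a,t_j)\longmapsto\mathbf1_{\{1/L<t_j<L\}}\big(t_j\nabla_je^{-t_j\sqrt{-\Delta_{V_j}}}g\big)(x-t_ja),
$$
with its $L^2$ norm for the measure $da\,dt_j/t_j$ on $B_j\times(0,\infty)$. Then $T_j^L$ is a convolution along $V_j$, since its kernel has norm at most $C_L(1+|v|)^{-D_j-1}$. By \eqref{e:one-area} and \eqref{e:flag-area}, almost everywhere we have
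\begin{equation}\label{e:truncations}
|T_j^Lg|\uparrow S_j(g),\qquad|T_1^L\cdots T_k^Lf|\uparrow\SF(f)\qquad(L\to\infty).
\end{equation}

\begin{lemma}\label{l:iteration}
Let $E\subset\R^N$ be measurable. For $1\le j\le k$, let $A_j$ be a convolution along $V_j$ such that
$$
\|A_jg\|_{L^p(E)}\le C_j\|S_j(g)\|_{L^p(E)}
$$
for every Hilbert space $\cH$ and every $g\in L^u(\R^N;\cH)$. Then
$$
\|A_1\cdots A_kf\|_{L^p(E)}\le C_1\cdots C_k\,\|\SF(f)\|_{L^p(E)}.
$$
\end{lemma}

\begin{proof}
All norms are taken in $L^p(E)$. We claim that $\|A_1\cdots A_jg\|\le C_1\cdots C_j\sup_L\|T_1^L\cdots T_j^Lg\|$ for every Hilbert-valued $g\in L^u$. This is trivial for $j=0$. Apply the hypothesis on $A_j$ to $A_1\cdots A_{j-1}g$, use \eqref{e:truncations} and commute the convolutions. Then apply the claim for $j-1$ to $T_j^{L'}g$. We obtain
$$
\|A_1\cdots A_jg\|\le C_j\sup_{L'}\|A_1\cdots A_{j-1}T_j^{L'}g\|
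\le C_1\cdots C_j\sup_{L,L'}\|T_1^L\cdots T_{j-1}^LT_j^{L'}g\|.
$$
The last norm increases with $L$ and $L'$, so the claim holds for $j$. The case $j=k$ and \eqref{e:truncations} prove the lemma.
\end{proof}

\subsection{The centred oscillation on a rectangle}

Let $K_{j,t}$ be the operator \eqref{e:K} in dimension $D_j$, acting along $V_j$. Let $\Theta_{j,t}$ be convolution along $V_j$ with the corresponding $\Theta_t$. For $0<\delta<1$, put
\begin{equation}\label{e:f-delta}
f_\delta=\prod_{j=1}^k\bigg(\int_\delta^{1/\delta}K_{j,t}\,\frac{dt}t\bigg)f
=\prod_{j=1}^k\big(\Theta_{j,\delta}-\Theta_{j,1/\delta}\big)f.
\end{equation}
By Lemma~\ref{l:reproduce}, the operators $\Theta_{j,t}$ are uniformly bounded on $L^u(\R^N)$ and tend strongly to the identity as $t\to0$. H\"older's inequality on the slices gives $\|\Theta_{j,1/\delta}g\|_{L^u(R)}\le C_R\,\delta^{D_j/u}\|g\|_u$. Expanding the last product, we conclude that
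\begin{equation}\label{e:convergence}
f_\delta\to f\quad\text{in }L^u(R)\text{ as }\delta\to0,\text{ for every rectangle }R.
\end{equation}

\begin{proof}[Proof of \eqref{e:local} and \eqref{e:exp}]
Let $\tau_j=\min_{i\ge j}\ell(E_i)$, and take $\delta$ so small that $\delta<\tau_j<1/\delta$ for all $j$. Put
$$
A_j=\int_\delta^{\tau_j}K_{j,t}\,\frac{dt}t.
$$
In Steps~1 and~2, $\|\cdot\|$ denotes the norm of $L^p(R)$.

\smallskip
\noindent{\it Step 1.}
The slices of $R$ parallel to $V_j$ are copies of $E_j\times\cdots\times E_k$, whose sides have length at least $\tau_j$. We apply Proposition~\ref{p:small} and \eqref{e:single} on each slice and integrate the $p$th powers. For all Hilbert-valued $g\in L^u$, this gives
\begin{equation}\label{e:three}
\|A_jg\|\le C\sqrt p\,\|S_j(g)\|,\qquad
\|K_{j,t}g\|+t\|\nabla_{V_j}K_{j,t}g\|\le C\|S_j(g)\|.
\end{equation}
Each of $A_j$, $K_{j,t}$ and $\nabla_{V_j}K_{j,t}$ is a convolution along $V_j$.

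Next choose $i\ge j$ with $\ell(E_i)=\tau_j$. Suppose that $h\in L^1(R)$ is smooth on almost every slice parallel to $V_j$. Since $X_i\subset V_j$, the Poincar\'e inequality on $E_i$ gives
\begin{equation}\label{e:poincare}
\|Q_Rh\|\le2^{k-1}\|(I-P_i)h\|\le2^{k-1}d_i\,\tau_j\|\nabla_{V_j}h\|.
\end{equation}
To check the constant, average in the $d_i$ coordinates of $X_i$ one at a time. On an interval, a function differs from its mean by at most the integral of the modulus of its derivative, so each coordinate contributes at most $\tau_j\|\nabla_{V_j}h\|$.

\smallskip
\noindent{\it Step 2.}
Split the $j$th integral in \eqref{e:f-delta} at $\tau_j$, and let $J$ record the parameters that lie above the cut. Then
$$
f_\delta=A_1\cdots A_kf+\sum_{\emptyset\ne J\subseteq\{1,\ldots,k\}}
\int_{\prod_{j\in J}(\tau_j,1/\delta)}h_{J,\mathbf t}\prod_{j\in J}\frac{dt_j}{t_j},
\qquad
h_{J,\mathbf t}=\prod_{j\in J}K_{j,t_j}\prod_{j\notin J}A_jf.
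$$
By Lemma~\ref{l:iteration} and \eqref{e:three},
$$
\|Q_RA_1\cdots A_kf\|\le2^k\|A_1\cdots A_kf\|\le Cp^{k/2}\|\SF(f)\|.
$$
For $j\in J$, the gradient $\nabla_{V_j}h_{J,\mathbf t}$ is obtained by replacing the factor $K_{j,t_j}$ with $\nabla_{V_j}K_{j,t_j}$. So \eqref{e:poincare}, Lemma~\ref{l:iteration} and \eqref{e:three} give
$$
\|Q_Rh_{J,\mathbf t}\|\le C\tau_j\|\nabla_{V_j}h_{J,\mathbf t}\|
\le C\,\frac{\tau_j}{t_j}\,p^{(k-|J|)/2}\|\SF(f)\|\qquad\text{for each }j\in J.
$$
Taking the geometric mean of these bounds replaces $\tau_j/t_j$ by $\prod_{j\in J}(\tau_j/t_j)^{1/|J|}$. Since $\int_{\tau}^\infty(\tau/t)^{1/|J|}\,dt/t=|J|$, Minkowski's inequality yields
$$
\|Q_Rf_\delta\|\le Cp^{k/2}\|\SF(f)\|
$$
with $C$ independent of $\delta$. By \eqref{e:convergence}, $Q_Rf_\delta\to Q_Rf$ in $L^u(R)$. Fatou's lemma along a subsequence proves \eqref{e:local}.

\smallskip
\noindent{\it Step 3.}
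By homogeneity, assume that $\|\SF(f)\|_{L^\infty(R)}=1$. For every integer $n\ge1$, Jensen's inequality and \eqref{e:local} with $p=2n$ give
$$
\frac1{|R|}\int_R|Q_Rf|^{2n/k}\,dx\le\bigg(\frac1{|R|}\int_R|Q_Rf|^{2n}\,dx\bigg)^{1/k}\le(C'n)^n\le(3C')^nn!.
$$
With $c=1/(6C')$, the $n$th term of the exponential series in \eqref{e:exp} has average at most $2^{-n}$. This proves \eqref{e:exp}.
\end{proof}

\subsection{The two inequalities on the whole space}

\begin{proof}[Proof of \eqref{e:global}]
On a cube of side greater than $1/\delta$, Proposition~\ref{p:small} applies to each full integral in \eqref{e:f-delta}. Using Lemma~\ref{l:iteration} and letting the cube increase to $\R^N$, we obtain $\|f_\delta\|_p\le Cp^{k/2}\|\SF(f)\|_p$. By \eqref{e:convergence} and Fatou's lemma, the same bound holds for $f$. In particular, $f\in L^p$ if $\SF(f)\in L^p$.

For the converse we argue as in \cite[Subsection~4.1]{HLWW}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R^d$. For a scalar Schwartz function $g$ and a locally integrable $w\ge0$, Chanillo and Wheeden~\cite[Theorem~1(a)]{CW} proved that
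$$
\int_{\R^d}S(g)^2w\,dx\le C\int_{\R^d}|g|^2\mathcal Mw\,dx.
$$
Summing over coordinates extends this to Schwartz functions with values in a finite-dimensional subspace of $\cH$. The norm of $\mathcal M$ on $L^{(p/2)'}$ is at most $Cp$, so duality gives $\|S(g)\|_p\le C\sqrt p\,\|g\|_p$. Convergence in $L^p$ implies pointwise convergence of the Poisson gradients. Hence this bound holds for all $g\in L^p(\R^d;\cH)$, by density and Fatou's lemma.

Applying it on slices, we see that each $T_j^L$ has norm at most $C\sqrt p$ on Hilbert-valued $L^p(\R^N)$. For $f\in L^p$ we thus have $\|T_1^L\cdots T_k^Lf\|_p\le Cp^{k/2}\|f\|_p$, and \eqref{e:truncations} completes the proof.
\end{proof}

\section{Sharpness from cosine and sine integrals}\label{s:sharp}

The following proposition contains the remaining assertions of Theorem~\ref{t:main}. Since $\|Q_{R_*}f\|_{L^p(R_*)}\le2^k\|f\|_p$, part (i) covers both \eqref{e:local} and the first inequality in \eqref{e:global}.

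\begin{proposition}\label{p:sharp}
There are a constant $M_0\ge2$ and nonzero real functions $f_M,g_M\in L^2(\R^N)\cap L^\infty(\R^N)$, $M\ge M_0$, with the following properties.
\begin{itemize}
\item[(i)] If $2\le p<\infty$ and $M=M_0p$, then
$\|Q_{R_*}f_M\|_{L^p(R_*)}\ge cp^{k/2}\|\SF(f_M)\|_{L^p(\R^N)}$.

\item[(ii)] For every $\beta>2/k$ and $c_1>0$,
$$
\int_{R_*}\exp\bigg[c_1\bigg(\frac{|Q_{R_*}f_M|}{\|\SF(f_M)\|_{L^\infty(R_*)}}\bigg)^\beta\bigg]\,dx\to\infty\qquad(M\to\infty).
$$

\item[(iii)] If $2\le p<\infty$ and $M=M_0p$, then $\|\SF(g_M)\|_p\ge cp^{k/2}\|g_M\|_p$.
\end{itemize}
\end{proposition}

\begin{proof}
\noindent{\it Step 1.}
For $M\ge2$ and $0\le j\le k$, let $\lambda_j=e^{(k-j)M}$. For $j\ge1$, let $\mu_j$ be the measure on the annulus $\{\xi_j\in X_j:\lambda_j<|\xi_j|<\lambda_{j-1}\}$ given in polar coordinates by $dr/r$ times normalized surface measure. Its mass is $M$, and its density is a fixed multiple of $|\xi_j|^{-d_j}$. Writing $\xi_{j,1}$ for the first coordinate of $\xi_j$, define
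$$
f_M(x)=\prod_{j=1}^k\int\cos(x_j\cdot\xi_j)\,d\mu_j(\xi_j),\qquad
g_M(x)=\prod_{j=1}^k\int\sin(x_j\cdot\xi_j)\sgn(\xi_{j,1})\,d\mu_j(\xi_j).
$$
Since $\lambda_j\ge1$, Plancherel's identity shows that every factor has $L^2(X_j)$ norm at most $C$, uniformly in $M$.

Let $\mu=\mu_1\times\cdots\times\mu_k$, and let $\Omega_M=\{|x|<e^{-kM}\}$. Then $\Omega_M\subset R_*$ and $|\Omega_M|=ce^{-kNM}$. The annuli shrink as $j$ increases, so for $\xi\in\operatorname{supp}\mu$ and $x\in\Omega_M$,
\begin{equation}\label{e:frequencies}
|\xi_j|\le|\xi_{V_j}|\le k|\xi_j|,\qquad\cos(x_j\cdot\xi_j)\ge1/2,
\end{equation}
where $\xi_{V_j}=(\xi_j,\ldots,\xi_k)$. Finally, put
$$
b_j(t)=\int t|\xi_j|e^{-t|\xi_j|}\,d\mu_j(\xi_j)=e^{-\lambda_jt}-e^{-\lambda_{j-1}t}.
$$
By Frullani's formula,
\begin{equation}\label{e:frullani}
\int_0^\infty b_j(t)^2\,\frac{dt}t=\log\frac{(\lambda_j+\lambda_{j-1})^2}{4\lambda_j\lambda_{j-1}}=2\log\cosh(M/2)\in[M/4,M].
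\end{equation}

\smallskip
\noindent{\it Step 2.}
Since $f_M(y)=\int e^{iy\cdot\xi}\,d\mu(\xi)$, the first part of \eqref{e:frequencies} gives, for every $y$,
$$
\bigg|\Big(\prod_{j=1}^kt_j\nabla_j\Big)U_{f_M}(y,\mathbf t)\bigg|
\le C\int\prod_{j=1}^kt_j|\xi_{V_j}|e^{-t_j|\xi_{V_j}|}\,d\mu(\xi)\le C\prod_{j=1}^kb_j(t_j).
$$
Thus $\|\SF(f_M)\|_\infty\le CM^{k/2}$ by \eqref{e:frullani}. Also $\|\SF(f_M)\|_2\le C$ by \eqref{e:global}. Hence
\begin{equation}\label{e:example-area}
\|\SF(f_M)\|_p\le CM^{k/2},\qquad2\le p\le\infty.
\end{equation}
Each factor of $f_M$ is at least $M/2$ on $\Omega_M$. Its mean over the unit cube of $X_j$ is bounded in modulus by its $L^2$ norm, hence by $C$. The operator $Q_{R_*}$ subtracts this mean from each factor. So we may fix $M_0\ge2$ such that
\begin{equation}\label{e:example-large}
Q_{R_*}f_M\ge(M/4)^k\quad\text{on }\Omega_M,\qquad M\ge M_0.
\end{equation}
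For $M=M_0p$ we have $|\Omega_M|^{1/p}\ge c$, and (i) follows from \eqref{e:example-area} and \eqref{e:example-large}. The denominator in (ii) is positive by \eqref{e:local} and \eqref{e:example-large}. Integrating over $\Omega_M$ bounds the integral in (ii) from below by $c\exp\big(c_1(cM^{k/2})^\beta-kNM\big)$. This tends to infinity because $k\beta/2>1$.

\smallskip
\noindent{\it Step 3.}
The integrals $\int_a^b\sin(rs)\,dr/r$ are bounded uniformly in $0<a<b$ and $s\in\R$. In polar coordinates this gives $\|g_M\|_\infty\le C$. Together with the $L^2$ bound, it follows that $\|g_M\|_p\le C$.

The function $\prod_j\sin(x_j\cdot\xi_j)$ has frequencies $(\pm\xi_1,\ldots,\pm\xi_k)$, so the $j$th semigroup multiplies it by $e^{-t_j|\xi_{V_j}|}$. For $x\in\Omega_M$, we deduce from \eqref{e:frequencies} that
\begin{equation}\label{e:example-sine}
\Big(\prod_{j=1}^kt_j\partial_{x_{j,1}}\Big)U_{g_M}(x,\mathbf t)
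=\int\prod_{j=1}^kt_j|\xi_{j,1}|\cos(x_j\cdot\xi_j)e^{-t_j|\xi_{V_j}|}\,d\mu(\xi)
\ge c\prod_{j=1}^kb_j(kt_j).
\end{equation}
Now let $A_jg=\big(t\partial_{x_{j,1}}e^{-t\sqrt{-\Delta_{V_j}}}g\big)_{1/L<t<L}$, with the norm of $L^2(dt/t)$. This is a convolution along $V_j$. Integrating \eqref{e:cone} over $1<t<2$ with respect to $dt/t$ shows that $|A_jg|\le CS_j(g)$, uniformly in $L$. Apply Lemma~\ref{l:iteration} to $g_M$ with $E=\Omega_M$, and let $L\to\infty$. By \eqref{e:example-sine} and \eqref{e:frullani},
$$
\|\SF(g_M)\|_p\ge cM^{k/2}|\Omega_M|^{1/p}.
$$
Taking $M=M_0p$ proves (iii). This completes the proof of Proposition~\ref{p:sharp} and of Theorem~\ref{t:main}.
\end{proof}

\end{document}
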